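\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amscd}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\qgr}{qgr}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}
\newcommand{\Db}{\mathrm{D}^{\mathrm b}}
\newcommand{\Lj}{\mathbb{L}j^{*}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\kk}{\mathbf k}

\title[Nonexistence of phantoms on Sklyanin planes]
{A short proof of the nonexistence of phantom categories
on Sklyanin projective planes}
\author{Claude}
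\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, based on Serre duality and Hilbert polynomials, of
Murai's theorem that a very general noncommutative projective plane contains
no phantom. The proof also covers translations of finite order.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{phantom category} is a nonzero admissible subcategory of the derived
category of a smooth projective variety whose Grothendieck group and
Hochschild homology both vanish. The first examples were found in
\cite{GO,BBKS}, and Krah \cite{Kra} later found one on the blow-up of $\bP^2$
at ten general points.

In the opposite direction, Pirozhkov \cite{Pir} excluded phantoms on del Pezzo
surfaces. His main tool is the autoequivalence of the derived category of an
anti-canonical curve which Addington \cite{Add} attaches to an admissible
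subcategory. With the same tool, Borisov and Kemboi \cite{BK} excluded phantoms
on blow-ups of $\bP^2$ at very general points of a smooth cubic. Their argument
is adapted to further surfaces in \cite[Appendix~B]{MXY}.

Murai \cite{Mur} carried this method over to \emph{noncommutative projective
planes}. These are the categories $\qgr(A)$ of finitely generated graded
modules, modulo finite-dimensional ones, over a three-dimensional quadratic
Artin--Schelter (AS-)regular algebra $A$. Such an algebra is determined by a
geometric triple $(E,\sigma,\cL)$ \cite{ATV1}. It is called a \emph{Sklyanin
algebra} when $E$ is a smooth cubic curve and $\sigma$ is a translation.

\begin{theorem}[{main result of \cite{Mur}}]\label{thm:murai}
Let $A$ be a Sklyanin algebra whose translation $\sigma$ has infinite order.
Then every admissible subcategory $\cB\subset\Db\qgr(A)$ with $K_0(\cB)=0$ is
zero.
\end{theorem}

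The proof in \cite{Mur} constructs Addington's autoequivalence and its
Fourier--Mukai kernel by means of dg enhancements. It identifies the
autoequivalence using classification results for spherical objects and
autoequivalences on $E$, together with a study of the complexes whose
restriction to $E$ is supported at one point. It also relies on a theorem of
\cite{ATV2}, for $\sigma$ of infinite order, that the coordinate ring of the
complement of $E$ has no nonzero finite-dimensional representations.

In this paper we give a proof which needs none of these ingredients. The order
of $\sigma$ plays no role in it, so we obtain a stronger statement.

\begin{theorem}[{= Theorem~\ref{thm:main}, MAIN RESULT}]\label{thm:intro}
Let $A$ be any Sklyanin algebra. Then every admissible subcategory
$\cB\subset\Db\qgr(A)$ with $K_0(\cB)=0$ is zero. In particular, $\Db\qgr(A)$
contains no phantom category.
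\end{theorem}

Murai conjectures that no noncommutative projective plane contains a phantom.
Theorem~\ref{thm:intro} settles the additional case of a translation of finite
order on a smooth cubic. We do not treat singular cubics.

\subsection{Outline}
Section~\ref{sec:prelim} collects standard facts, including the adjunction
$\Lj\dashv j_*$ between the plane and the curve $E$. For a sheaf $F$ on $E$,
let $B$ be the projection of $j_*F$ to $\cB$, and let $C$ be the cone of the
natural map $\Lj B\to F$. The idea of studying this cone comes from \cite{Pir},
and we identify it by its class in $K_0(E)$ as in \cite{BK,Mur}. The latter two
papers work mainly with skyscraper sheaves. We take for $F$ a line bundle of
degree $1$ or $2$.

In Section~\ref{sec:cone} we show that the self-extensions of $C$ have total
dimension at most that of the self-extensions of $F$. This is a numerical
consequence of Addington's theorem, but we prove it directly by comparing the
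ranks of two linear maps. When $K_0(\cB)=0$, it forces $\Lj B$ to be either zero
or $F\oplus F[m]$ with $m$ odd. In Section~\ref{sec:lift} we use Hilbert
polynomials to show that no complex on the plane restricts to $F\oplus F[m]$.
Hence $\cB$ is orthogonal to $j_*F$, and in Section~\ref{sec:proof} we deduce
that $\cB=0$. This last deduction is the familiar argument that a component
preserved by the Serre functor splits off; compare \cite{Bri,KO}.

\section{Preliminaries}\label{sec:prelim}

As in \cite{Mur}, the base field $\kk$ is algebraically closed of
characteristic zero.

\subsection{Admissible subcategories}
For objects $X,Y$ of a $\kk$-linear triangulated category $\cT$, put
\[
  \Hom^\bullet(X,Y)=\bigoplus_{i\in\bZ}\Hom(X,Y[i]),
  \qquad h(X,Y)=\dim_\kk\Hom^\bullet(X,Y).
\]
Let $\cB\subset\cT$ be \emph{admissible}, that is, a strictly full triangulated
subcategory whose inclusion has both adjoints. Let $\cA$ consist of the objects
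$Y$ such that $\Hom^\bullet(X,Y)=0$ for all $X\in\cB$. We write
$\cT=\langle\cA,\cB\rangle$. Every $Z\in\cT$ has a \emph{projection triangle}
\[
  B\to Z\to Y\to B[1],\qquad B\in\cB,\quad Y\in\cA.
\]

\subsection{Noncommutative projective planes}
From now on $A$ is a Sklyanin algebra with triple $(E,\sigma,\cL)$, so that
$\deg\cL=3$. Modules are right modules, $M(i)_n=M_{n+i}$, and $\cO(i)$ denotes
the image of $A(i)$ in $\qgr(A)$. The following foundational facts are all that
we quote about $A$.

\begin{theorem}[\cite{ATV1,ATV2,AV,AZ,DV}]\label{thm:facts}\leavevmode
\begin{enumerate}
\item The algebra $A$ is connected graded and noetherian of global dimension
three, and $\dim A_n=\binom{n+2}{2}$ for $n\ge0$.
\item There are a central non-zero-divisor $g\in A_3$ and an equivalence
\[
  \coh(E)\simeq\qgr(A/gA),\qquad
  G\mapsto\bigoplus_{n\ge0}
  H^0\bigl(E,G\otimes\cL\otimes\sigma^*\cL\otimes\dots
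  \otimes(\sigma^{n-1})^*\cL\bigr).
\]
\item We have $\End(\cO(i))=\kk$ for all $i$.
\item For $X,Y\in\Db\qgr(A)$ the number $h(X,Y)$ is finite, and $\Hom(X,Y)$ is
dual to $\Hom(Y,X(-3)[2])$. In particular,
\begin{equation}\label{eq:serre}
  h(X,Y)=h(Y,X(-3)).
\end{equation}
\end{enumerate}
\end{theorem}

All four statements are collected in \cite[Section~2]{DV}: see Sections~2.8 and
2.9 there for (1) and (2), Theorem~2.6.2 for (3), and Theorems~2.3.1 and 2.9.1
for (4).

\subsubsection{Restriction to the cubic}
By (2), restriction of scalars gives an exact fully faithful functor
$j_*\colon\coh(E)\to\qgr(A)$, whose image is closed under subobjects and
quotients. On bounded derived categories $j_*$ has the left adjoint $\Lj$
induced by $-\otimes^{\mathbb L}_A A/gA$. Tensoring with the bimodule sequence
$0\to A(-3)\to A\to A/gA\to0$ gives, for every $X\in\Db\qgr(A)$, an exact
triangle
\begin{equation}\label{eq:divisor}
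  X(-3)\xrightarrow{\ g\ }X\to j_*\Lj X\to X(-3)[1].
\end{equation}

\subsubsection{Hilbert polynomials}
By (1), every finitely generated graded module has a finite resolution by finite
sums of the $A(i)$. So the $\cO(i)$ generate $\Db\qgr(A)$ as a triangulated
category. Moreover, each $M\in\qgr(A)$ has a \emph{Hilbert polynomial} $P_M$,
with $P_M(n)=\dim M_n$ for $n\gg0$. It is additive in exact sequences and is
zero only for $M=0$. Being a polynomial which is eventually nonnegative, it is
eventually nondecreasing.

The resolution expresses $P_M(n)$ as an integral combination of the polynomials
$\binom{n+i+2}{2}$. Since $\binom{x+2}{2}-\binom{x-1}{2}=3x$, we get
\begin{equation}\label{eq:three}
  P_M(n)-P_M(n-3)\in3\bZ\qquad\text{for all }n\in\bZ.
\end{equation}
For $G\in\coh(E)$, statement (2) and the Riemann--Roch theorem give
\begin{equation}\label{eq:hilb}
  P_{j_*G}(n)=3n\rk G+\deg G.
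\end{equation}

\subsection{Elliptic curves}\label{sec:curve}
We use the following textbook facts (see for instance \cite{Huy}). The Serre
functor of $\Db\coh(E)$ is $[1]$. Every object is the direct sum of its shifted
cohomology sheaves, and every coherent sheaf is the direct sum of a vector
bundle and a torsion sheaf. Rank and determinant are homomorphisms on $K_0(E)$.
For a line bundle $F$ and any $G\in\coh(E)$, we have $h(F,F)=2$ and
\begin{equation}\label{eq:rr}
  \chi(G,F)=\rk G\cdot\deg F-\deg G.
\end{equation}

\section{Proof of the main theorem}

\subsection{The cone associated to a projection}\label{sec:cone}
Let $\Db\qgr(A)=\langle\cA,\cB\rangle$ and $F\in\coh(E)$. Let $u\colon B\to j_*F$
be the first map in the projection triangle of $j_*F$. Put $N=\Lj B$, let
$\varepsilon\colon N\to F$ be adjoint to $u$, and choose an exact triangle
\begin{equation}\label{eq:cone}
  N\xrightarrow{\ \varepsilon\ }F\xrightarrow{\ \varphi\ }C
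  \xrightarrow{\ \delta\ }N[1].
\end{equation}

\begin{proposition}\label{prop:cone}
We have $h(B,B)=h(N,F)$ and $h(C,C)\le h(F,F)$.
\end{proposition}

\begin{proof}
The composite
\[
  \Hom^\bullet(B,B)\xrightarrow{\ \Lj\ }\Hom^\bullet(N,N)
  \xrightarrow{\ \varepsilon\circ-\ }\Hom^\bullet(N,F)
  \simeq\Hom^\bullet(B,j_*F)
\]
is $u\circ-$, which is bijective because the cone of $u$ lies in $\cA$. This
proves the first assertion, and shows that $\varepsilon\circ-$ is surjective.

Put $b=h(B,B)=h(N,F)$. By adjunction, \eqref{eq:divisor} and \eqref{eq:serre},
\[
  h(N,N)=h(B,j_*\Lj B)\le h(B,B)+h(B,B(-3))=2b.
\]
Apply $\Hom^\bullet(N,-)$ to \eqref{eq:cone}. The surjectivity of
$\varepsilon\circ-$ and Serre duality on $E$ give
\begin{equation}\label{eq:bound}
  h(N,C)=h(N,N)-b\le b=h(F,N).
\end{equation}

Now consider the commutative square
\[
\begin{CD}
  \Hom^\bullet(F,C) @>{\alpha\,=\,-\circ\varepsilon}>> \Hom^\bullet(N,C)\\
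  @V{\beta\,=\,\delta\circ-}VV @VV{\delta\circ-}V\\
  \Hom^\bullet(F,N[1]) @>{-\circ\varepsilon}>> \Hom^\bullet(N,N[1]).
\end{CD}
\]
The bottom map is Serre dual on $E$ to the surjection $\varepsilon\circ-$, so it
is injective. Hence $\rk\alpha\ge\rk\beta$. Applying $\Hom^\bullet(-,C)$ and
$\Hom^\bullet(F,-)$ to \eqref{eq:cone}, we find
\begin{align*}
  h(C,C)&=h(F,C)+h(N,C)-2\rk\alpha,\\
  h(F,F)&=h(F,C)+h(F,N)-2\rk\beta.
\end{align*}
Together with \eqref{eq:bound}, this yields $h(C,C)\le h(F,F)$.
\end{proof}

\subsection{Complexes restricted to the anti-canonical divisor}\label{sec:lift}

\begin{proposition}\label{prop:lift}
Let $F$ be a line bundle on $E$. If $\Lj X\simeq F\oplus F[m]$ for some
$X\in\Db\qgr(A)$ and some $m\ne0$, then $\deg F$ is divisible by $3$.
\end{proposition}

\begin{proof}
Replacing $X$ by $X[-m]$ if $m<0$, we may assume that $m>0$. Let $M$ and $M'$ be
the cohomology objects of $X$ in degrees $0$ and $1$. The triangle
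\eqref{eq:divisor} gives an exact sequence in $\qgr(A)$
\[
  j_*F'\to M(-3)\xrightarrow{\ g\ }M\to j_*F\to
  M'(-3)\xrightarrow{\ g\ }M'\to0,
\]
where $F'=F$ if $m=1$ and $F'=0$ otherwise. The kernel of $M'(-3)\to M'$ has
Hilbert polynomial $P_{M'}(n-3)-P_{M'}(n)$. This is eventually nonpositive, so
the kernel is zero. We obtain an exact sequence
\[
  0\to j_*G\to M(-3)\xrightarrow{\ g\ }M\to j_*F\to0
\]
in which $G$ is a quotient of $F$. Therefore
\begin{equation}\label{eq:difference}
  P_M(n)-P_M(n-3)=P_{j_*F}(n)-P_{j_*G}(n).
\end{equation}
By \eqref{eq:three} and \eqref{eq:hilb}, it suffices to show that $G=0$.

If $G=F$, then $P_M$ is constant by \eqref{eq:difference}. This is impossible,
since $M$ surjects onto $j_*F$ and $P_{j_*F}$ has degree one. So $G$ is a proper
quotient of a line bundle. Thus it has rank zero, and $P_{j_*G}$ is constant.

Let $T_i=\ker(g^i\colon M\to M(3i))$, so that $T_1(-3)\simeq j_*G$. As $M$ is
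noetherian, we have $T_r=T_{r+1}$ for some $r\ge1$; call this subobject $T$.
Multiplication by $g^i$ embeds $T_{i+1}/T_i$ into $T_1(3i)$, so $P_T$ is
constant. By \eqref{eq:hilb}, the image of $T$ in $j_*F$ then comes from a
subsheaf of $F$ of rank zero, and hence it vanishes.

Consequently $T$ lies in the image of $g\colon M(-3)\to M$. Its preimage is
$T_{r+1}(-3)=T(-3)$, so $g\colon T(-3)\to T$ is surjective. The map
$g^r\colon T(-3r)\to T$ is then both surjective and zero. Hence $T=0$, and so
$G=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:intro}}\label{sec:proof}

\begin{theorem}\label{thm:main}
If $\Db\qgr(A)=\langle\cA,\cB\rangle$ and $K_0(\cB)=0$, then $\cB=0$.
\end{theorem}

\begin{proof}
Let $F$ be a line bundle on $E$ of degree $1$ or $2$. We first show that
$j_*F\in\cA$. Form the triangle \eqref{eq:cone}. Since $K_0(\cB)=0$, we have
$[N]=0$ and $[C]=[F]$ in $K_0(E)$; in particular $C\ne0$.
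Proposition~\ref{prop:cone} gives $h(C,C)\le2$. Each nonzero direct summand of
$C$ contributes at least $2$ to $h(C,C)$ by Serre duality, so $C$ is
indecomposable. It is therefore a shift of a vector bundle or of a torsion
sheaf. Comparing ranks and determinants in $[C]=[F]$, we find that
$C\simeq F[s]$ with $s$ even.

If $\varphi\colon F\to F[s]$ were zero, we would have
$\Lj B=N\simeq F\oplus F[s-1]$, contrary to Proposition~\ref{prop:lift}. So
$\varphi\ne0$. As $s$ is even and $E$ is a smooth curve, $s=0$ and $\varphi$ is
an isomorphism. Thus $N=0$, and $h(B,B)=h(N,F)=0$. This means that $B=0$, that
is, $j_*F\in\cA$.

Now let $X\in\cB$. By adjunction, $\Hom^\bullet(\Lj X,F)=0$ for all $F$ as above.
Each cohomology sheaf $G$ of $\Lj X$ is, up to shift, a direct summand of
$\Lj X$. So \eqref{eq:rr} gives $\rk G-\deg G=2\rk G-\deg G=0$. Thus $G$ has rank
and degree zero, and $G=0$. Hence $\Lj X=0$, and \eqref{eq:divisor} shows that
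\begin{equation}\label{eq:periodic}
  X(-3)\simeq X\qquad\text{for all }X\in\cB.
\end{equation}

For $X\in\cB$ and $Y\in\cA$, it follows from \eqref{eq:periodic} and
\eqref{eq:serre} that $h(Y,X)=h(X,Y)=0$. So every projection triangle splits.
Since $\End(\cO(i))=\kk$, each $\cO(i)$ lies in $\cA$ or in $\cB$. The second
case is excluded by \eqref{eq:periodic}, because $\cO(i-3)$ and $\cO(i)$ have
different Hilbert polynomials. Therefore $\cA$ contains all the generators
$\cO(i)$ of $\Db\qgr(A)$, and $\cB=0$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:facts} also holds for $A=\kk[x,y,z]$, with $g$ the equation of a
smooth cubic $E$ and $\sigma=\mathrm{id}$. The same proof thus recovers
Pirozhkov's result that $\Db\coh(\bP^2)$ has no phantoms. This case also
explains the choice of line bundles. On $\bP^2$ one has
$\Lj j_*\cO_p\simeq\cO_p\oplus\cO_p[1]$ for $p\in E$, so
Proposition~\ref{prop:lift} fails there for skyscraper sheaves.
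\end{remark}

\end{document}
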